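\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introtheorem}{Theorem~\ref{thm:z}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sr}{\mathfrak{s}(\R)}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\add}[1]{\mathbf{add}(\mathcal{#1})}
\newcommand{\cov}[1]{\mathbf{cov}(\mathcal{#1})}
\newcommand{\non}[1]{\mathbf{non}(\mathcal{#1})}
\newcommand{\cof}[1]{\mathbf{cof}(\mathcal{#1})}

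\begin{document}

\title{Short proofs for the splitting number of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian and Dow located the splitting number of the reals, $\sr$, in Cicho\'n's
diagram, and used it to obtain Efimov spaces of small weight. We give short,
complete proofs of both theorems. The main new step is a lemma on Cohen forcing
followed by iterated Hechler forcing: each condition in the generic filter
survives all but finitely many changes of a single Cohen bit.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a cardinal characteristic introduced by Brian and Dow
in \cite{BD}.

\begin{definition}
A set $U$ \emph{splits} a set $X$ if neither $X\cap U$ nor $X\setminus U$ is
finite. An \emph{open splitting family} is a family of open subsets of $\R$ that
contains, for each infinite $X\subseteq\R$, a set splitting $X$. The least size of
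such a family is denoted $\sr$.
\end{definition}

The main result of \cite{BD} compares $\sr$ with all twelve entries of Cicho\'n's
diagram. (Our notation for cardinal characteristics is that of \cite{Blass}.)

\begin{theorem}[Brian--Dow]\label{thm:main}\leavevmode
\begin{enumerate}
\item If $\kappa$ is one of $\aleph_1$, $\add N$, $\add M$, $\bb$, $\cov M$, then
$\kappa\le\sr$, and $\kappa<\sr$ is consistent.
\item If $\kappa$ is $\cof N$ or $\cc$, then $\sr\le\kappa$, and $\sr<\kappa$ is
consistent.
\item If $\kappa$ is one of $\cov N$, $\non M$, $\dd$, $\cof M$, $\non N$, then
$\kappa<\sr$ is consistent, and so is $\sr<\kappa$.
\end{enumerate}
\end{theorem}

\noindent In the diagram, the lower bounds are underlined and the upper bounds are
boxed.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{ccccccccccc}
&&\cov N&\to&\non M&\to&\cof M&\to&\boxed{\cof N}&\to&\boxed{\cc}\\
&&&&\uparrow&&\uparrow&&&&\\
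&&\Big\uparrow&&\underline{\bb}&\to&\dd&&\Big\uparrow&&\\
&&&&\uparrow&&\uparrow&&&&\\
\underline{\aleph_1}&\to&\underline{\add N}&\to&\underline{\add M}&\to&
\underline{\cov M}&\to&\non N&&
\end{array}
\]

Interest in $\sr$ comes from Efimov's problem. Let $\zz$ be the least weight of an
infinite compact Hausdorff space in which every convergent sequence is eventually
constant. Such a space of weight less than $\cc$ is too small to contain
$\beta\N$, and so is an \emph{Efimov space}. The other principal result of
\cite{BD} is the following, where $\mathrm{cof}([\kappa]^{\aleph_0})$ is the
cofinality of the countable subsets of $\kappa$ under inclusion.

\begin{introtheorem}[Brian--Dow]
If $\kappa\ge\sr$ and $\mathrm{cof}([\kappa]^{\aleph_0})=\kappa$, then
$\zz\le\kappa$.
\end{introtheorem}

We prove both theorems in full. As in \cite{BD}, Theorem~\ref{thm:main} comes from
the inequalities
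\[
\max\{\mathfrak s,\bb,\cov M\}\ \le\ \sr\ \le\ \max\{\bb,\non N\}
\]
together with the consistency of $\bb=\sr<\non N$ and of $\dd=\cof M<\sr$. The
only earlier proofs we know are those of \cite{BD}, and we keep their overall
plan. Three things become simpler.

\begin{itemize}
\item[$\circ$] \emph{The consistency of $\cof M<\sr$.} The proof in \cite{BD}
constructs ``symmetric'' extensions of conditions and of names by a simultaneous
induction, and then factors the forcing over an intermediate model. Both steps are
replaced by Lemma~\ref{lem:flip}, which compares generic filters and whose proof
comes down to the fact that a Hechler real is dominating.

\item[$\circ$] \emph{The upper bound.} The random open sets of \cite{BD} are made
by dependent choices, which requires a new measure space for each $f\in\omega^\omega$
and a series of counting arguments and conditional estimates. We choose intervals
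independently, and two one-line estimates suffice.

\item[$\circ$] \emph{The bound on $\zz$.} The space is obtained directly as a
continuous image of $\beta\N$, without regular open algebras or the Stone spaces
of their subalgebras.
\end{itemize}

\noindent We also work in $\R$ throughout, so we do not need the theorems of
\cite{BD} that transfer $\sr$ to other Polish spaces and to convergent sequences.
No result of \cite{BD} is assumed. The facts we quote are textbook material from
\cite{BJ,Blass}, and are stated where they are used.

Section~\ref{sec:z} treats $\zz$, Sections~\ref{sec:lower} and~\ref{sec:upper} give
the lower and upper bounds, and Section~\ref{sec:cichon} contains the forcing
arguments and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:questions} records a strengthening and two questions. We write
$\N=\{1,2,\dots\}$, and use without comment that a set splitting a subset of $X$
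also splits $X$.

\section{From $\sr$ to $\zz$}\label{sec:z}

\begin{lemma}\label{lem:s}
$\mathfrak s\le\sr$. In particular, $\sr$ is uncountable.
\end{lemma}

\begin{proof}
The traces on $\N$ of an open splitting family split all infinite subsets of $\N$.
\end{proof}

\begin{lemma}\label{lem:pairs}
There is a family $\W$ of at most $\sr$ pairs $(W_0,W_1)$ of disjoint open subsets
of $\R$ such that each infinite $X\subseteq\R$ has infinite intersection with both
members of some pair.
\end{lemma}

\begin{proof}
Let $\U$ be an open splitting family of size $\sr$. For each $U\in\U$, choose a
point in each component of $U$. Given $U,U'\in\U$, let $W_0$ be the union of the
components of $U$ whose chosen point is in $U'$, and let $W_1$ be the union of the
other components. Let $\W$ consist of these pairs.

We may assume that $X$ is the range of a strictly monotone sequence. Take $U\in\U$
splitting $X$. An interval that contains infinitely many points of $X$ contains
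all but finitely many, so each component of $U$ meets $X$ in a finite set. Hence
infinitely many components meet $X$. Any $U'\in\U$ that splits the set of their
chosen points gives the required pair.
\end{proof}

The recursion of length $\omega_1$ in the next proof, and the device of splitting
twice just used, are adapted from \cite[Section 2]{BD}. That argument in turn
builds on Fedor\v{c}uk \cite{Fed} and on van Douwen and Fleissner \cite{vDF}.
Sobota \cite{Sobota} proved a version with $\cof N$ in place of $\sr$, and Dow and
Fremlin \cite{DF} obtained a space of weight $\aleph_1$ in the random model from
the ground model's subsets of $\N$.

\begin{theorem}\label{thm:z}
If $\kappa\ge\sr$ and $\mathrm{cof}([\kappa]^{\aleph_0})=\kappa$, then
$\zz\le\kappa$.
\end{theorem}

\begin{proof}
View $\beta\N$ as the space of ultrafilters on $\N$, so that $O\cap\N\in p$
whenever $O$ is an open neighborhood of $p$. For each nonempty countable
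$C\subseteq\mathcal P(\N)$, fix an enumeration $C=\{c_k:k\in\N\}$ and define
\[
h_C(p)=\sum_{k\,:\,c_k\in p}3^{-k}\qquad(p\in\beta\N).
\]
The function $h_C$ is continuous, and $h_C(p)\ne h_C(q)$ whenever
$p\cap C\ne q\cap C$. With $\W$ as in Lemma~\ref{lem:pairs}, put
\[
C^+=\{\N\cap h_C^{-1}[W_0]:(W_0,W_1)\in\W\},
\]
a family of size at most $\kappa$.

Let $\A_0=\{\{n\}:n\in\N\}$. Given $\A_\alpha\subseteq\mathcal P(\N)$ of size at
most $\kappa$, take a cofinal family of at most $\kappa$ nonempty countable sets
$C\subseteq\A_\alpha$, and let $\A_{\alpha+1}$ be the union of $\A_\alpha$ with
the corresponding families $C^+$. Take unions at limits, and let
$\A=\A_{\omega_1}$. Then $|\A|\le\kappa$, and each countable subset of $\A$ lies in
a countable $C$ with $C^+\subseteq\A$.

Identify $\mathcal P(\A)$ with the cube $2^{\A}$, and let $K\subseteq2^{\A}$ be the
image of $\beta\N$ under the continuous map $p\mapsto p\cap\A$. Then $K$ is a
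compact Hausdorff space of weight at most $\kappa$, and it is infinite because
$\A_0\subseteq\A$. It remains to show that a sequence of distinct points
$p_n\cap\A$ of $K$ cannot converge.

Countably many members of $\A$ distinguish these points, so there is a countable
$C$ with $C^+\subseteq\A$ such that the reals $h_C(p_n)$ are distinct. Choose
$(W_0,W_1)\in\W$ with infinitely many of these reals in each of $W_0$ and $W_1$,
and let $a=\N\cap h_C^{-1}[W_0]\in\A$. If $h_C(p_n)\in W_0$, then $a\in p_n$. If
$h_C(p_n)\in W_1$, then $p_n$ contains $\N\cap h_C^{-1}[W_1]$, which is disjoint
from $a$, and so $a\notin p_n$. Thus the sequence diverges in coordinate $a$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

The two arguments of this section are those of \cite[Section 3]{BD}. The second is
shortened by moving it from the Cantor space to $\Q$.

\begin{theorem}\label{thm:cov}
$\cov M\le\sr$.
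\end{theorem}

\begin{proof}
Let $\U$ be a family of fewer than $\cov M$ open sets. Their boundaries are nowhere
dense, so some real $x$ lies on none of them. No member of $\U$ splits
$\{x+1/n:n\in\N\}$.
\end{proof}

\begin{theorem}\label{thm:b}
$\bb\le\sr$.
\end{theorem}

\begin{proof}
Let $\U$ be a family of fewer than $\bb$ open sets. For $U\in\U$, choose
$f_U:\Q\to\N$ with $[q,q+1/f_U(q))\subseteq U$ for all $q\in U\cap\Q$. Take
$f:\Q\to\N$ that exceeds each $f_U$ outside a finite set, and put
$J_q=[q,q+1/f(q))$. For each $U\in\U$, we then have $J_q\subseteq U$ for all but
finitely many $q\in U\cap\Q$.

Choose rationals $q_0<q_1<\cdots$ with $q_{n+1}\in J_{q_0}\cap\dots\cap J_{q_n}$.
This is possible because, inductively, the intersection is a nonempty half-open
interval with left endpoint $q_n$. If $U\in\U$ contains infinitely many of the
$q_n$, then it includes some $J_{q_n}$, and therefore contains $q_m$ for all
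$m\ge n$. So no member of $\U$ splits $\{q_n:n<\omega\}$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Following \cite[Section 4]{BD}, we split sets by random open sets, with an
unbounded family supplying the scales and a non-null set supplying the randomness.
Here the random choices are independent.

Let $\Omega=\prod_{(n,k)\in\N\times\Z}\{0,1\}^n$ with the fair coin measure. Up to
a relabeling of coordinates, this is $2^\omega$ with its usual measure. Say that
$z\in\Omega$ \emph{marks} $(n,k)$ if $z(n,k)$ is the string of $n$ zeros. The pairs
$(n,k)$ are thus marked independently, with probability $2^{-n}$. For
$f:\N\to\N$ and $m\in\N$, put
\[
J^f_{n,k}=\Bigl(\frac{k-1}{f(n)},\frac{k+1}{f(n)}\Bigr),\qquad
U^f_m(z)=\bigcup\{J^f_{n,k}: n\ge m\text{ and $z$ marks }(n,k)\}.
\]
For fixed $n$, each real lies in at least one and at most two of the intervals
$J^f_{n,k}$.

\begin{lemma}\label{lem:random}
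For each infinite $X\subseteq\R$ there is $g:\N\to\N$ with the following property.
If $f(n)\ge g(n)$ for infinitely many $n$, then for almost every $z\in\Omega$ there
is an $m$ such that $U^f_m(z)$ splits $X$.
\end{lemma}

\begin{proof}
Take distinct points $x_1,x_2,\ldots\in X$, and let $X_n=\{x_j:n\le j<n+4^n\}$.
Choose $g(n)$ so that distinct points of $X_n$ are at distance at least $2/g(n)$.
Suppose that $S=\{n:f(n)\ge g(n)\}$ is infinite.

For $n\in S$, no interval $J^f_{n,k}$ contains two points of $X_n$, so at least
$4^n$ of these intervals meet $X_n$. The probability that none of the corresponding
pairs is marked is at most
\[
(1-2^{-n})^{4^n}\le e^{-2^n}.
\]
By the Borel--Cantelli lemma, almost surely this happens for only finitely many
$n\in S$. So, almost surely, every $U^f_m(z)$ contains infinitely many $x_j$.

On the other hand, for all $j$ and $m$, the probability that $x_j\in U^f_m(z)$ is
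at most
\[
\sum_{n\ge m}2\cdot2^{-n}=2^{2-m}.
\]
By Fatou's lemma, the probability that $U^f_m(z)$ contains all but finitely many
$x_j$ is also at most $2^{2-m}$. This tends to $0$, so almost surely some
$U^f_m(z)$ omits infinitely many $x_j$. Together with the preceding paragraph, this
proves the lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
$\sr\le\max\{\bb,\non N\}$.
\end{theorem}

\begin{proof}
Take an unbounded family $B\subseteq\N^\N$ of size $\bb$ and a non-null set
$Z\subseteq\Omega$ of size $\non N$. Given an infinite $X\subseteq\R$, let $g$ be as
in Lemma~\ref{lem:random}. Some $f\in B$ exceeds $g$ infinitely often, and $Z$
meets every set of measure one, so $X$ is split by a member of
$\{U^f_m(z):f\in B,\ z\in Z,\ m\in\N\}$.
\end{proof}

\section{The place of $\sr$ in Cicho\'n's diagram}\label{sec:cichon}

The bounds just proved settle several comparisons in three standard models. The
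values in the middle column can be found in \cite[Section 11]{Blass}. The last
column follows by Theorem~\ref{thm:upper} in the first two rows, and by
Theorem~\ref{thm:b} in the third.
\[
\begin{array}{l|l|l}
\text{model}&\text{known values}&\text{consequence}\\ \hline
\text{random}&\bb=\non N=\aleph_1<\cov N&\sr<\cov N\\
\text{Miller}&\bb=\non N=\aleph_1<\dd&\sr<\dd\\
\text{Laver}&\non N=\aleph_1<\bb&\non N<\sr
\end{array}
\]

Two more models are needed. For the first we give the argument of
\cite[Section 5]{BD}, which uses a forcing of Miller \cite{Miller}. The only
changes are that we work in $\R$ and add one open set at a time. We use the
standard fact that a finite support iteration of $\sigma$-centered posets adds no
random reals: every real of the extension belongs to a Borel null set coded in the
ground model \cite[Section 6.5]{BJ}.

\begin{theorem}\label{thm:small}
It is consistent that $\bb=\sr=\aleph_1<\non N$.
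\end{theorem}

\begin{proof}
Let $\mathbb A$ consist of the pairs $(C,F)$, where $C$ is a finite union of
bounded open intervals with rational endpoints and $F$ is a finite subset of
$\R\setminus\overline C$. A condition is extended by enlarging its coordinates.
Finitely many conditions with the same $C$ have a common extension, so $\mathbb A$
is $\sigma$-centered. Let $U$ be the union of the first coordinates in the generic
filter. Then $(C,F)$ forces $C\subseteq U$ and $F\cap U=\emptyset$.

For each infinite $X\subseteq\R$ in the ground model, some condition forces that
$U$ splits $X$. Indeed, let $x$ be an accumulation point of $X$, or any real if
there is none. For every $(C,F)$ with $x\in F$, the set $X\setminus\overline C$ is
infinite, because $\overline C$ is compact and misses $x$. Any one of the
infinitely many points of $X\setminus(\overline C\cup F)$ can be put into the first
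coordinate by one extension, and into the second by another. By density,
$(\emptyset,\{x\})$ forces that $U$ splits $X$.

Now start from a model of $\mathsf{MA}+\cc=\aleph_2$, so that $\add N=\aleph_2$.
Iterate $\mathbb A$ with finite support for $\omega_1$ steps, obtaining open sets
$U_\beta$ for $\beta<\omega_1$. A countably infinite set $X$ of reals in the
extension has a name $\dot X$ at some stage $\alpha<\omega_1$, which we may take to
be forced to be an infinite set of reals. Any condition can be extended, at a
coordinate $\beta\ge\alpha$ beyond its support, to force that $U_\beta$ splits
$\dot X$. Hence the $U_\beta$ form an open splitting family, and
$\bb=\sr=\aleph_1$ by Theorem~\ref{thm:b}.

Finally, consider $\aleph_1$ names for reals. No random reals are added and the
iteration is ccc, so for each name there are countably many ground model Borel null
sets whose union is forced to contain it. In the ground model, these $\aleph_1$
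null sets lie in a single Borel null set, and the inclusions are absolute. So every
set of $\aleph_1$ reals in the extension is null.
\end{proof}

For the second model we add Cohen reals and then Hechler reals, and the unsplit
set consists of the one-bit changes of a Cohen real. Both choices are taken from
\cite[Section 5]{BD}, where a variant of Hechler forcing is used. A similar model
was studied earlier by Brendle \cite{Brendle}. What is new is the proof that the
set is not split.

\begin{theorem}\label{thm:large}
Let $\lambda\ge\aleph_2$ be a cardinal. Add $\lambda$ Cohen reals, and then iterate
Hechler forcing with finite support for $\omega_1$ steps. In the extension,
$\dd=\cof M=\aleph_1$ and $\sr\ge\lambda$.
\end{theorem}

We first fix notation. Hechler forcing consists of the pairs
$(s,f)\in\omega^{<\omega}\times\omega^\omega$, where $(t,g)\le(s,f)$ if
$t\supseteq s$, $g\ge f$ pointwise, and $t(n)\ge f(n)$ for $|s|\le n<|t|$. The
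union $d$ of the stems $s$ in a generic filter eventually dominates every ground
model function. It also determines the filter, which consists of those $(s,f)$ with
$s\subseteq d$ and $f(n)\le d(n)$ for all $n\ge|s|$.

Let $I=\lambda\times\omega$, and let $\PP_0$ be the poset of finite partial
functions from $I$ to $2$. Let $\PP_{\alpha+1}$ be $\PP_\alpha$ followed by Hechler
forcing, presented as the set of all triples $(q,s,\dot f)$ such that
$q\in\PP_\alpha$, $s\in\omega^{<\omega}$, and $\dot f$ is a nice $\PP_\alpha$-name
for a member of $\omega^\omega$. Identify $q$ with $(q,\emptyset,\check0)$, where
$0$ is the zero function, and take unions at limits. The forcing of the theorem is
the ccc poset $\PP=\PP_{\omega_1}$.

For $i\in I$, let $\pi_i$ be the automorphism of $\PP_0$ that changes the value of
a condition at $i$, if it has one. As usual, an automorphism acts on names and
preserves the forcing relation. So the rule
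\[
\pi_i(q,s,\dot f)=(\pi_iq,\,s,\,\pi_i\dot f)
\]
extends $\pi_i$ recursively to an automorphism of every $\PP_\alpha$,
$\alpha\le\omega_1$.

Let $G$ be $\PP$-generic over $V$, with Cohen function $c:I\to2$ and Hechler reals
$d_\alpha$, $\alpha<\omega_1$. Write $G_\alpha=G\cap\PP_\alpha$ and
$G^i=\pi_i[G]$. Each $G^i$ is $\PP$-generic over $V$, and $V[G^i]=V[G]$. The Cohen
function of $G^i$ differs from $c$ exactly at $i$. Its Hechler reals are again the
$d_\alpha$, because $\pi_i$ does not move stems. Consequently, if $H$ is $G$ or one
of the $G^i$, and $(q,s,\dot f)\in\PP_{\alpha+1}$, then
\begin{equation}\label{eq:member}
(q,s,\dot f)\in H\iff
q\in H,\ \ s\subseteq d_\alpha,\ \text{ and }\
\forall n\ge|s|\ \ \dot f[H](n)\le d_\alpha(n).
\end{equation}
In the rest of this section, \emph{almost all} means all but finitely many.

\begin{lemma}\label{lem:flip}
Each $p\in G$ belongs to $G^i$ for almost all $i\in I$.
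\end{lemma}

\begin{proof}
We prove this for $p\in G_\alpha$ by induction on $\alpha$. If $p\in G_0$, then
$p=\pi_ip\in G^i$ for every $i\notin\mathrm{dom}(p)$. There are no new conditions
at limit stages.

Let $p=(q,s,\dot f)\in G_{\alpha+1}$, and put $f=\dot f[G]$ and $f_i=\dot f[G^i]$.
For each $n$, some condition in $G_\alpha$ decides $\dot f(n)$. By the induction
hypothesis,
\begin{equation}\label{eq:agree}
\text{for each $n$,}\quad f_i(n)=f(n)\text{ for almost all }i.
\end{equation}
Therefore $g(n)=\max_{i\in I}f_i(n)$ defines a member of $\omega^\omega$. It lies
in $V[G_\alpha]$, since $f_i=\dot f[\pi_i[G_\alpha]]$ and
$\langle\pi_i:i\in I\rangle\in V$. As $d_\alpha$ is dominating over $V[G_\alpha]$,
there is an $N$ such that
\[
f_i(n)\le g(n)\le d_\alpha(n)\quad\text{for all $n\ge N$ and all $i\in I$.}
\]
By \eqref{eq:agree} and the induction hypothesis, almost all $i$ satisfy both
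$f_i{\restriction}N=f{\restriction}N$ and $q\in G^i$. Fix such an $i$. Since
$p\in G$, we have $s\subseteq d_\alpha$ and $f_i(n)=f(n)\le d_\alpha(n)$ for
$|s|\le n<N$. So $p\in G^i$ by \eqref{eq:member}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Work in $V[G]$. Every real belongs to some $V[G_\alpha]$ with $\alpha<\omega_1$.
Over $V[G_\alpha]$, the real $d_\alpha$ is dominating and its reduction modulo $2$
is Cohen. Hence $\dd=\non M=\aleph_1$. The identity
$\cof M=\max\{\dd,\non M\}$ \cite[Theorem 2.2.11]{BJ} gives $\cof M=\aleph_1$.

A true statement is forced by a condition in $G$, and $V[G^i]=V[G]$. So
Lemma~\ref{lem:flip} shows that, for any formula $\varphi$ and names
$\dot a,\dot b$,
\begin{equation}\label{eq:transfer}
\varphi(\dot a[G^i],\dot b[G^i])\iff\varphi(\dot a[G],\dot b[G])
\qquad\text{for almost all }i\in I.
\end{equation}

Let $\U$ be a family of fewer than $\lambda$ open sets. For each $U\in\U$ choose a
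name $\dot U$, forced to be an open subset of $\R$, with $\dot U[G]=U$. If $J$ is
an interval with rational endpoints, then by \eqref{eq:transfer} the inclusions
$J\subseteq\dot U[G^i]$ and $J\subseteq U$ are equivalent for almost all $i$. It
follows that $\dot U[G^i]=U$ for all but countably many $i$. Since
$|\U|\cdot\aleph_0<\lambda$, there is a $\xi<\lambda$ such that
\[
\dot U[G^{(\xi,n)}]=U\qquad\text{for all $U\in\U$ and all $n<\omega$.}
\]

Let $\dot c$ be the canonical name for the Cohen function, and let $\dot x$ be a
name for $\sum_n\dot c(\xi,n)2^{-n}$. Put $x=\dot x[G]$ and
$x_n=\dot x[G^{(\xi,n)}]$. Then $|x_n-x|=2^{-n}$, so the $x_n$ are distinct. For
each $U\in\U$, applying \eqref{eq:transfer} to the statement $\dot x\in\dot U$
gives
\[
x_n\in U\iff x\in U\qquad\text{for almost all }n.
\]
Thus no member of $\U$ splits $\{x_n:n<\omega\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
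Each cardinal in (1) is at most $\bb$ or $\cov M$, and
$\max\{\bb,\non N\}\le\cof N\le\cc$. So the provable inequalities in (1) and (2)
follow from Theorems~\ref{thm:cov}, \ref{thm:b} and~\ref{thm:upper}.

Each cardinal in (1) or (3) is at most $\cof M$. All ten are therefore smaller than
$\sr$ in the model of Theorem~\ref{thm:large}, with one exception to both
statements: $\non N$, which is smaller than $\sr$ in the Laver model.

In the other direction, $\sr<\cov N\le\non M\le\cof M$ in the random model,
$\sr<\dd$ in the Miller model, and $\sr<\non N\le\cof N\le\cc$ in the model of
Theorem~\ref{thm:small}.
\end{proof}

The two bounds that are not entries of the diagram are consistently strict as well:
$\mathfrak s\le\dd<\sr$ in Theorem~\ref{thm:large}, and $\sr<\max\{\bb,\non N\}$ in
Theorem~\ref{thm:small}.

\section{Borel sets, and two questions}\label{sec:questions}

The proof of Theorem~\ref{thm:large} uses openness only to describe $U$ by
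countably many statements. For a Borel set, one can choose a name for a Borel code
and apply \eqref{eq:transfer} to each digit of the code. The rest of the proof is
unchanged. So in that model even \emph{Borel} sets cannot split all infinite sets of
reals unless there are at least $\lambda$ of them. The proof of
Theorem~\ref{thm:b}, by contrast, depends on the sets being open.

\begin{question}
Is it consistent that fewer than $\sr$ Borel sets suffice to split every infinite
subset of $\R$?
\end{question}

In Theorem~\ref{thm:z}, the hypothesis on $\mathrm{cof}([\kappa]^{\aleph_0})$
serves only to bound the number of functions $h_C$ that are used. We do not know
how to avoid it, so the following question from \cite[Section 6]{BD} is not settled
here.

\begin{question}[Brian--Dow]
Does $\mathsf{ZFC}$ prove $\zz\le\sr$?
\end{question}

\end{document}
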